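\documentclass[english,notitlepage]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{result}{Result}
\newcommand{\R}{\mathbb R}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\X}{\mathcal X}
\newcommand{\K}{\mathcal K}
\newcommand{\V}{\mathcal V}
\newcommand{\NN}{\mathcal N}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\OO}{\mathrm O}
\newcommand{\CT}{C^\infty_c}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title{Semiclassical trace formulas for arbitrary $h$-dependent functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

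\begin{abstract}
Let $P(h)$ be a Schr\"odinger operator on a closed Riemannian manifold, or a more general scalar self-adjoint semiclassical operator, with principal symbol $p$. K\"uster's trace formula for $B\rho_h(P(h))$ applies to functions $\rho_h$ varying on the scale $h^\delta$ with $\delta<\frac12$. We extend it to the optimal range $\delta<1$, with a complete expansion and no condition on the critical points of $p$. For $B=1$ we obtain a trace formula for all bounded Borel functions, with any dependence on $h$. It follows from a two-sided Weyl law: at every energy $E$, the number of eigenvalues $\leq E$, multiplied by $(2\pi h)^n$, lies between the volumes of $\{p\le E-Ch\}$ and $\{p\le E+Ch\}$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation and problem}
Let $X$ be $\R^n$ or a closed connected Riemannian manifold of dimension $n$, and write $dz$ or $\vol$ for the Liouville measure on $T^*X$. For a compact interval $I$, let $\mathcal S_\delta(I)$ be the set of families $\rho_h\in\CT(I)$ with $\|\rho_h^{(j)}\|_\infty=\OO(h^{-\delta j})$ for all $j$.

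Consider $P(h)=-h^2\Delta+V$ on a closed manifold, with $p=|\xi|_x^2+V(x)$. Let $\delta<\frac12$, $\rho_h\in\mathcal S_\delta(I)$, and let $B\in\Psi^0_\delta(X)$ have symbol $b$. K\"uster \cite[Result 3, Cor.~4.6]{K} expresses $B\rho_h(P(h))$ through local quantizations, with a remainder that is small in trace norm, and deduces
\begin{equation}\label{eq:K}
(2\pi h)^n\tr\big[B\rho_h(P(h))\big]=\int b\,\rho_h(p)\,dz+\OO\big(h^{1-2\delta}\vol\supp(b\,\rho_h(p))\big).
\end{equation}
The threshold $\frac12$ comes from the symbolic calculus, whereas periodic orbits only become visible in the spectrum on the scale $h$. Near a regular value of $p$, Fourier integral operators are known to close this gap. We ask whether it can be closed at all energies simultaneously, however degenerate the critical set of $p$ may be.

We work under the following hypothesis; the class $\Psi^{\rm comp}$ is recalled in Section \ref{sec:prelim}.

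\smallskip
\noindent\textbf{(A)} \emph{The operator $P(h)$ is self-adjoint in $L^2(X)$ and bounded below uniformly in $h$. There are $p\in C^\infty(T^*X,\R)$ and $E_\infty\in(-\infty,\infty]$ such that $\{p\le E\}$ is compact for all $E<E_\infty$, and such that for each fixed $f\in\CT((-\infty,E_\infty))$ and small $h$ one has $f(P(h))\in\Psi^{\rm comp}$, with principal symbol $f\circ p$.}
\smallskip

This is the conclusion of the ordinary functional calculus. It holds with $E_\infty=\infty$ for Schr\"odinger operators with smooth potential on closed manifolds \cite[Thm.~14.9]{Zw}, \cite[Thm.~4.4]{K}. On $\R^n$ it holds for the usual semibounded operators with classical symbol and $p+i$ elliptic, with $E_\infty=\liminf_{z\to\infty}p$; see \cite{HR} and \cite[Ch.~8, 9]{DS}. For $E<E_\infty$ and small $h$, the spectrum in $(-\infty,E]$ consists of eigenvalues $E_1(h)\le E_2(h)\le\dots$, repeated according to multiplicity. Put
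\[
\NN(E)=\#\{j:E_j(h)\le E\},\qquad \V(E)=\vol\{p\le E\},\qquad p^*(s)=\inf\{E:\V(E)\ge s\}.
\]
Thus $p^*$ is the increasing rearrangement of $p$.

\subsection{Goals and methods}
Our first goal is \eqref{eq:K} for all $\delta<1$. For this we show that, for small $h$-independent times, a change of variables turns the phase in the trace of $e^{itP/h}$ into exactly $tp(z)$, also at critical points.

Our second goal is to drop the smoothness of $\rho_h$. A Tauberian argument is not enough here. Its kernel has tails, and these pick up any large volume that $p$ concentrates at a distance $Kh$ from the energy $E$. We therefore use it only in small balls in which $\{p=E\}$ is a regular hypersurface. On the rest of phase space we use a maximum principle for the wave packet density of the spectral projection. All errors are then absorbed by an energy shift of order $h$.

\subsection{Summary of main results}
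Assume (A). The symbol class $S^0_\sigma$ and the quantization $\Op$, which satisfies $\Op(1)=1$, are described in Section \ref{sec:prelim}.

\begin{result}[Theorem \ref{thm:smooth}]\label{res:1}
Let $I\subset(-\infty,E_\infty)$ be a compact interval, $0\le\delta<1$, $0\le\sigma<\frac12$, and $\vartheta=\min(1-\delta,1-2\sigma)$. For $\rho_h\in\mathcal S_\delta(I)$, the operator $\rho_h(P(h))$ is a finite sum of local quantizations of explicit compactly supported symbols, up to a remainder of trace norm $\OO(h^\infty)$. Moreover, there are differential operators $L_{jk}$ on $T^*X$ of order at most $2j$, independent of $h$ and $\rho_h$, with $L_{00}=1$, such that for all $b\in S^0_\sigma$ and $N,N'\ge1$
\begin{equation}\label{eq:exp}
(2\pi h)^n\tr\big[\Op(b)\rho_h(P(h))\big]=\sum_{j+k<N}h^{j+k}\int (L_{jk}b)\,\rho_h^{(k)}(p)\,dz+\OO\big(h^{N\vartheta}W_h+h^{N'}\big),
\end{equation}
where $W_h=\vol\big(\supp b\cap p^{-1}(\supp\rho_h)\big)$.
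\end{result}

For $\sigma=\delta<\frac12$ and $N=1$ the exponent is the one in \eqref{eq:K}. For Schr\"odinger operators and $b=1$, the factor $h^{1-2\delta}$ in \eqref{eq:K} improves to $h^{2-2\delta}$ (Corollary \ref{cor:schr}). The central result is the next one.

\begin{result}[Theorem \ref{thm:weyl}]\label{res:2}
For each $E_*<E_\infty$ there are $C,h_0>0$ such that
\begin{equation}\label{eq:weyl}
\V(E-Ch)\ \le\ (2\pi h)^n\NN(E)\ \le\ \V(E+Ch)\qquad\forall\,E\le E_*,\ h\in(0,h_0].
\end{equation}
\end{result}

There is no further error term in \eqref{eq:weyl}. To state the resulting trace formula, set
\[
\osc_\eta f(s)=\sup\{|f(s')-f(s'')|:s',s''\in(s-\eta,s+\eta)\}.
\]

\begin{result}[Corollary \ref{cor:borel}]\label{res:3}
For each $E_*<E_\infty$ there are $C,h_0>0$ such that for $h\le h_0$ every eigenvalue $E_j(h)\le E_*$ satisfies
\begin{equation}\label{eq:ev}
\big|E_j(h)-p^*\big((2\pi h)^nj\big)\big|\le Ch,
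\end{equation}
and every bounded Borel function $f$ vanishing on $(E_*,\infty)$ satisfies
\begin{equation}\label{eq:borel}
\Big|(2\pi h)^n\tr f(P(h))-\int f(p)\,dz\Big|\le\int(\osc_{Ch}f)(p)\,dz.
\end{equation}
The constants do not depend on $f$, so $f$ may depend on $h$ in any way.
\end{result}

\subsection{Applications}
Result \ref{res:2} gives, uniformly in $E\le E_*$,
\begin{equation}\label{eq:shell}
\big|(2\pi h)^n\NN(E)-\V(E)\big|\le\vol\{|p-E|\le Ch\}.
\end{equation}
By \eqref{eq:borel}, the eigenvalues in any window are counted with an error controlled by two such shells, one at each endpoint. For $E<\min p-Ch$, \eqref{eq:weyl} is the sharp G\aa rding inequality. At a regular value it is the Weyl law with remainder $\OO(h^{1-n})$. It thus joins these two theorems in one estimate that also covers all other energies.

The results are sharp. On the circle, $-h^2\Delta$ has spectral gaps of length comparable to $h$ near the energy $1$, while $\V$ is strictly increasing there. So $Ch$ cannot be replaced by $\mathrm o(h)$ in \eqref{eq:weyl}. A bump function $\rho_h\in\mathcal S_1(I)$ filling such a gap has $\tr\rho_h(P(h))=0$, although $\int\rho_h(p)\,dz$ and $W_h$ are both comparable to $h$. So for $\delta=1$ the error in the leading term of \eqref{eq:exp} need not be $\mathrm o(W_h)$.

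\subsection{Previously known results}
A recent variant of K\"uster's calculus for $h$-dependent symbols is \cite[Thm.~A.33]{Moy}; its exponents also stay below $\frac12$. At regular energies, trace formulas down to the scale $h$ are classical \cite{H}, \cite[Ch.~10--12]{DS}. Critical sets of special types are treated by normal forms in \cite{BPU,Ca}. Ivrii's multiscale analysis \cite{Iv} removes the regularity of the energy for large classes of scalar operators. In particular, the remainder $\OO(h^{1-n})$ is known at all energies for Schr\"odinger operators with $n\ge3$, even for certain rough potentials \cite{Mi}.

The closest work is Zielinski's. As recounted in \cite{Z1}, approximate spectral projections give the remainder $C_\mu\vol\{|p-E|\le h^\mu\}$ in \eqref{eq:shell} for $\mu<\frac23$, and his method of integration by parts gives it for $\mu<1$. In \cite{Z1,Z2} he obtains the remainder
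\begin{equation}\label{eq:Z}
C_\eps\Big(h+\sup_{|E'-E|\le h^{1-\eps}}\vol\{|p-E'|\le h\}\Big),\qquad\eps>0,
\end{equation}
for elliptic differential operators on $\R^n$ whose coefficients have H\"older continuous second derivatives. He assumes $n\ge3$, or $n\ge2$ together with a rank condition on the Hessian of $p$.

For smooth symbols, \eqref{eq:shell} implies \eqref{eq:Z} in every dimension. It replaces $h^{1-\eps}$ by $Ch$, removes the additive term, and has the constant $1$ in front of the volume. The gain can be a power of $h$. Suppose that all critical points at the level $E_0$ are local minima, and that $E_0-h^{1-\eps}\le E<E_0-Ch$. Then \eqref{eq:shell} is $\OO(h)$. In contrast, \eqref{eq:Z} is at least of order $h^{1/2}$ for a one-dimensional well with a flat bottom at the level $E_0$, and of order $1$ if $p\equiv E_0$ on an open set. To our knowledge, \eqref{eq:weyl}--\eqref{eq:borel} have not been proved before for general smooth symbols.

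\subsection{Discussion of methods and outlook}
Several ingredients are borrowed.
\begin{itemize}
\item The operator representation in Result \ref{res:1} is the classical one obtained from the propagator.
\item Lemma \ref{lem:normal} uses Moser's homotopy method in the form of Tougeron's lemma on the square of the Jacobian ideal \cite{Mo,To}.
\item The idea of trading factors $t\nabla p$ for powers of $h$ in Proposition \ref{prop:exp} is Zielinski's \cite{Z1}.
\item Balls of radius proportional to $|dp|$ are the cells of Ivrii's analysis \cite{Iv}. The Tauberian argument is the standard one \cite{H}, and wave packets are used in the spirit of \cite{CF}.
\end{itemize}
Our contribution is the trace expansion with no hypothesis on the critical set, and above all the argument of Sections \ref{sec:packets} and \ref{sec:count} leading to \eqref{eq:weyl}.

We do not treat rough coefficients or systems. For $\delta\ge\frac12$ we also do not claim that $\rho_h\circ p$ approximates the symbol of $\rho_h(P(h))$ pointwise; \eqref{eq:exp} asserts this only after testing against $b$.

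\section{Preliminaries and Background}\label{sec:prelim}

\subsection{Notation}
We write $z=(x,\xi)$, $\jb s=(1+|s|^2)^{1/2}$ and $\hat\rho(\tau)=\int e^{-i\tau s}\rho(s)\,ds$. The parameter $h$ is always assumed small. We equip $T^*X$ with the Sasaki metric, which is complete and induces the measure $dz$; its distance is $d$. For $y$ in a compact set, $\vol B(y,s)\le Cs^{2n}$ for all $s>0$, and $\vol B(y,s)\geq cs^{2n}$ for $s\le1$. Consequently
\begin{equation}\label{eq:int}
h^{-n}\int_{T^*X}\jb{d(y,z)/\sqrt h}^{-2n-1}dz\le C.
\end{equation}

If $X$ is closed, fix finitely many charts $\gamma_\alpha:U_\alpha\to\R^n$ onto $\R^n$, a subordinate partition of unity $\varphi_\alpha\ge0$, and $\tilde\varphi_\alpha\in\CT(U_\alpha)$ equal to $1$ near $\supp\varphi_\alpha$. Let $\iota_\alpha:L^2(\R^n)\to L^2(X)$ be the isometry onto $L^2(U_\alpha)$ given by pulling back half-densities. If $X=\R^n$, use one chart and $\varphi_\alpha=\tilde\varphi_\alpha=\iota_\alpha=1$. Functions on $T^*U_\alpha$ are identified with functions on $\R^{2n}$ through the induced canonical coordinates.

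\subsection{Semiclassical analysis}
We use the standard calculus of \cite{DS,Zw}. On $\R^n$, the operators $\Op^L(c)$ and $\Op^R(c)$ have the kernels $(2\pi h)^{-n}\int e^{i(x-y)\xi/h}c\,d\xi$, with $c=c(x,\xi)$ and $c=c(y,\xi)$ respectively. For Schwartz symbols, Fourier inversion gives
\begin{equation}\label{eq:planch}
(2\pi h)^n\tr\big[\Op^L(s)\Op^R(c)\big]=\int s\,c\,dz.
\end{equation}
The class $S^0_\sigma$ is defined by $|\partial^\beta b|\le C_\beta h^{-\sigma|\beta|}$ if $X=\R^n$. If $X$ is closed, it is the Kohn--Nirenberg class $S^0_\sigma(X)$ of \cite{K}. We put
\[
\Op(b)=\sum_\alpha\iota_\alpha\tilde\varphi_\alpha\Op^R(\varphi_\alpha b)\iota_\alpha^*.
\]
Up to $\OO(h^\infty)$ in norm, each $B\in\Psi^0_\sigma(X)$ has this form, with $b$ representing its principal symbol.

An operator is \emph{negligible} if its kernel is $\OO(h^\infty)$ in $C^\infty(X\times X)$, or in $\mathcal S(\R^{2n})$ when $X=\R^n$. Its trace norm is then $\OO(h^\infty)$. The class $\Psi^{\rm comp}$ consists, modulo negligible operators, of the pseudodifferential operators whose local symbols have expansions $\sum h^js_j$, with $h$-independent $s_j$ supported in one compact subset of $T^*X$.

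\subsubsection*{Normalization}
Fix $E_*<E'<E_\infty$, with $I\subset(-\infty,E_*]$ in the case of Result \ref{res:1}. Let $s_0<E_*$ lie below $I$, the range of $p$ and the spectrum of $P(h)$. Choose a real $F\in\CT((-\infty,E_\infty))$ that is nondecreasing on $[s_0,\infty)$ and affine on $[s_0,E']$, with $F(E_*)=-2$ and $F(E')=-1$. Passing from $(P(h),p)$ to $(F(P(h)),F\circ p)$ changes the eigenvalues and level sets below $E'$ only by an affine map of the energy. We may therefore assume from now on that
\[
P=P(h)=P^*\in\Psi^{\rm comp},\qquad p\in\CT(T^*X),\qquad E_*=-2 .
\]
Fix a closed ball $\X=\overline{B(z_*,R_*)}\subset T^*X$ whose interior contains the compact set carrying the symbols of $P$.

Let $\K_\alpha=\{z\in\X:x\in\supp\varphi_\alpha\}$, and choose $\psi_\alpha\in\CT(\R^{2n})$ equal to $1$ near $\K_\alpha$. Choose a real $p_\alpha\in\CT(\R^{2n})$ equal to $p$ near $\supp\psi_\alpha$. Let $\Lambda\ge1$ bound the Hessians of the $p_\alpha$, the covariant Hessian of $p$, and the Hessian of $p$ in small normal coordinate balls centred in $\X$.

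\begin{thm}[{\cite[Ch.~10]{DS}, \cite[\S10.2]{Zw}}]\label{thm:wkb}
There is $t_0\in(0,1]$ such that, uniformly for $|t|\le t_0$,
\[
e^{itP/h}\iota_\alpha\Op^L(\psi_\alpha)=\iota_\alpha\Op^L\big(e^{i\Phi_\alpha(t,\cdot)/h}a_\alpha(t,\cdot,h)\big)+\OO(h^\infty)
\]
in trace norm. Here $\Phi_\alpha$ is the smooth real solution of
\begin{equation}\label{eq:HJ}
\partial_t\Phi_\alpha=p_\alpha(x,\xi+\partial_x\Phi_\alpha),\qquad\Phi_\alpha|_{t=0}=0,
\end{equation}
which vanishes for $z$ outside $\supp p_\alpha$. The amplitude $a_\alpha\sim\sum h^ja_{\alpha,j}(t,z)$ is supported in a fixed compact set, and $a_\alpha|_{t=0}=\psi_\alpha$.
\end{thm}

On a manifold, the WKB solution stays inside the chart for small $t_0$, and Duhamel's formula compares it with the propagator.

\subsubsection*{Wave packets}
Fix a real even $g\in\CT(\R^n)$ with $\|g\|_{L^2}=1$, and set
\[
e_z(y)=h^{-n/4}g\Big(\frac{y-x}{\sqrt h}\Big)e^{i(y-x)\xi/h},\qquad T(b)=(2\pi h)^{-n}\int b(z)\,(\,\cdot\,,e_z)\,e_z\,dz .
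\]
Then $\|e_z\|=1$ and $\|T(b)\|\le\|b\|_\infty$. Computing the right symbol of the projection onto $e_z$ gives
\begin{equation}\label{eq:aw}
T(b)=\Op^R\big(b*h^{-n}G(\cdot/\sqrt h)\big),\qquad G(x,\xi)=(2\pi)^{-n}g(x)\hat g(\xi)e^{ix\xi}.
\end{equation}
Here $G$ is an even Schwartz function with integral $1$. The operator $T(\varphi_\alpha)$ multiplies by $\varphi_\alpha*h^{-n/2}g^2(\cdot/\sqrt h)$. Since $g$ is even, it follows that
\begin{equation}\label{eq:m}
\sum_\alpha\iota_\alpha T(\varphi_\alpha)\iota_\alpha^*\ \text{ is multiplication by a function }m_h=1+\OO_{C^\infty}(h).
\end{equation}

\section{Local results in $\R^n$}\label{sec:local}
In this section we fix a chart and omit the index $\alpha$. In particular, $p$ stands for $p_\alpha$, and balls are Euclidean.

\subsection{A normal form valid at all energies}

\begin{lem}\label{lem:normal}
After decreasing $t_0$, there are diffeomorphisms $\kappa_t$ of $\R^{2n}$, smooth in $|t|\le t_0$ and equal to the identity for $t=0$ and outside $\supp p$, such that
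\[
\Phi(t,\kappa_t(z))=t\,p(z),\qquad \partial_t\kappa_t(z)=Q_0(t,z)\nabla p(z)
\]
with a smooth bounded matrix function $Q_0$.
\end{lem}

\begin{proof}
The letters $Q,Q_j$ denote smooth matrix functions of $(t,z)$. Differentiating \eqref{eq:HJ} in $z$ and applying Taylor's formula, we get
\[
\partial_t\nabla\Phi=Q_1\cdot(\nabla p)(x,\xi+\partial_x\Phi)=Q_1\nabla p(z)+Q_2\nabla\Phi .
\]
Here $Q_1$ contains the second derivatives of $\Phi$, and $Q_1|_{t=0}=1$. For fixed $z$ this is a linear ordinary differential equation for $\nabla\Phi$ with initial value $0$. Variation of constants gives $\nabla\Phi=tQ\nabla p$ with $Q|_{t=0}=1$. Outside a compact set we may take $Q=1$, so $Q$ is invertible for small $t_0$.

Taylor's formula in \eqref{eq:HJ} now yields
\[
\partial_t\Phi-p=\partial_\xi p\cdot\partial_x\Phi+Q_3\partial_x\Phi\cdot\partial_x\Phi=t\,Q_4\nabla p\cdot\nabla p .
\]
Hence $\Psi:=\Phi/t=p+t\,Q_5\nabla p\cdot\nabla p$. Since $\nabla\Psi=Q\nabla p$, we obtain
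\[
\partial_t\Psi=Q_6\nabla p\cdot\nabla p=-Y\cdot\nabla\Psi,\qquad Y:=-(Q^{-1})^TQ_6\nabla p .
\]
Let $\kappa_t$ be the flow of the compactly supported time-dependent vector field $Y$. Then $\Psi(t,\kappa_t(z))$ is constant in $t$, so it equals $p(z)$.

Finally, $t\mapsto\nabla p(\kappa_t(z))$ solves a homogeneous linear differential equation, because $Y$ is a matrix multiple of $\nabla p$. It therefore equals $Q_7(t,z)\nabla p(z)$. This gives the formula for $\partial_t\kappa_t$, and $Q_0$ can be cut off away from $\supp p$.
\end{proof}

\begin{prop}\label{prop:trace}
Let $c=c_h$ be Schwartz functions with $\|\Op^R(c)\|=\OO(1)$ and $\|(1-\Op^L(\psi))\Op^R(c)\|_{\rm tr}=\OO(h^\infty)$. Then, uniformly for $|t|\le t_0$,
\begin{equation}\label{eq:trace}
(2\pi h)^n\tr\big[\iota\Op^R(c)\iota^*e^{itP/h}\big]=\int e^{itp(z)/h}H(t,z)\,dz+\OO(h^\infty),
\end{equation}
where $H(t,z)=c(\kappa_t(z))\,a(t,\kappa_t(z),h)\,|\det d\kappa_t(z)|$. One has $H(0,\cdot)=c\psi$ and
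\begin{equation}\label{eq:dH}
\partial_t^mH(t,z)=\sum_{|\beta|=|\beta'|\le m}a_{m\beta\beta'}(t,z,h)\,(\nabla p(z))^{\beta'}\,(\partial^\beta c)(\kappa_t(z)).
\end{equation}
The $a_{m\beta\beta'}$ are independent of $c$, are supported in a fixed compact set, and have expansions in powers of $h$.
\end{prop}

\begin{proof}
Up to $\OO(h^\infty)$, the trace equals $\tr[\iota^*e^{itP/h}\iota\Op^L(\psi)\Op^R(c)]$. By Theorem \ref{thm:wkb} and \eqref{eq:planch}, the left side of \eqref{eq:trace} is $\int e^{i\Phi/h}a\,c\,dz+\OO(h^\infty)$. Now substitute $\kappa_t(z)$ for $z$. Formula \eqref{eq:dH} follows by induction from $\partial_t\kappa_t=Q_0\nabla p$.
\end{proof}

\subsection{Expansion for short times}

\begin{prop}\label{prop:exp}
There are $h$-independent differential operators $L_{jk}$ of order at most $2j$, with $L_{00}=1$, that have the following property. If $\sigma<\frac12$, $\supp c\subset\K$ and $|\partial^\beta c|\le C_\beta h^{-\sigma|\beta|}$ for all $\beta$, then for $|t|\le t_0$
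\[
(2\pi h)^n\tr\big[\iota\Op^R(c)\iota^*e^{itP/h}\big]=\sum_{j+k<N}h^j(it)^k\int e^{itp/h}L_{jk}c\,dz+\OO\Big(\sum_{j+k=N}h^{j(1-2\sigma)}|t|^k\Big).
\]
\end{prop}

\begin{proof}
Proposition \ref{prop:trace} applies, since $\psi=1$ near $\supp c$. For $u\in\CT(\R^{2n})$ we claim that
\begin{equation}\label{eq:ibp}
\int e^{itp/h}(t\nabla p)^{\beta'}u\,dz=\sum_{0\le l\le|\beta'|/2}h^{|\beta'|-l}t^l\int e^{itp/h}\,\mathcal D_{\beta' l}u\,dz,
\end{equation}
with differential operators $\mathcal D_{\beta' l}$ of order at most $|\beta'|-2l$ that depend only on $p$. To see this, write $t\,\partial_\nu p\,e^{itp/h}=-ih\,\partial_\nu e^{itp/h}$ and integrate by parts. If the derivative falls on $u$, one factor $t\nabla p$ has been replaced by $ih\partial_\nu$. Otherwise, two such factors have been replaced by $ht$ times a smooth function. Induction on $|\beta'|$ proves \eqref{eq:ibp}.

Expand $H$ in \eqref{eq:trace} by Taylor's formula in $t$, with integral remainder of order $N$. By \eqref{eq:dH}, this produces terms
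\[
t^m\int e^{itp/h}(\nabla p)^{\beta'}u\,dz,\qquad u=a_{m\beta\beta'}(st,\cdot,h)\,(\partial^\beta c)\circ\kappa_{st},\qquad|\beta|=|\beta'|\le m.
\]
Here $s=0$ if $m<N$, and $s$ is integrated over $[0,1]$ if $m=N$. Apply \eqref{eq:ibp}, and put $j=|\beta'|-l$ and $k=m-|\beta'|+l$. Each resulting term carries the factor $h^jt^k$ with $j+k=m$, and contains at most $|\beta|+|\beta'|-2l=2j$ derivatives of $c$. It is therefore $\OO(h^{j(1-2\sigma)}|t|^k)$.

For $m<N$, we finally expand $a_{m\beta\beta'}(0,\cdot,h)$ in powers of $h$. This raises $j$ and leaves the number of derivatives of $c$ unchanged. The term with $j=k=0$ is $\int e^{itp/h}\psi c\,dz$, and $\psi c=c$.
\end{proof}

\subsection{The Weyl law in a small ball}

\begin{prop}\label{prop:cell}
Fix constants $C_0$ and $C_\beta$. Suppose that $r\ge\sqrt h$ and $4\Lambda r\le|\nabla p(z_0)|\le C_0r$. Let $b\ge0$ be supported in $B(z_0,r)\cap\K$, with $|\partial^\beta b|\le C_\beta r^{-|\beta|}$ for all $\beta$. Then
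\[
\Big|\int b(z)\Big(\|\1_{(-\infty,E]}(P)\iota e_z\|^2-\1_{\{p\le E\}}(z)\Big)dz\Big|\le Chr^{2n-2},
\]
with $C$ independent of $h,r,z_0,b$ and $E\in\R$.
\end{prop}

\begin{proof}
By \eqref{eq:aw} and Taylor's formula, $T(b)=\Op^R(c)$ with
\[
c=b+hr^{-2}b',\qquad|\partial^\beta b'(z)|\le C_{\beta,N}\,r^{-|\beta|}\jb{(z-z_0)/r}^{-N}\quad\forall\,\beta,N .
\]
Here we used that $G$ is even and that $r\ge\sqrt h$. Since $\|(1-\Op^L(\psi))e_z\|=\OO(h^\infty)$ uniformly on $\K$, Proposition \ref{prop:trace} applies, uniformly in $b$.

We have $|\nabla p(z)|\le C(r+|z-z_0|)$. After decreasing $t_0$ in terms of $C_0$, Lemma \ref{lem:normal} therefore gives $|\kappa_t(z)-z|\le\frac14(r+|z-z_0|)$. In particular, $\kappa_t(z)\in B(z_0,r)$ implies $z\in B(z_0,2r)$. Now \eqref{eq:dH} shows that for every $m$
\[
|\partial_t^mH(t,z)|\le C_m\,\omega(z),\qquad\omega:=\1_{B(z_0,2r)}+hr^{-2}\jb{(z-z_0)/r}^{-2n-1}.
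\]
On $B(z_0,2r)$, the derivative of $p$ in the unit direction of $\nabla p(z_0)$ is at least $r$. Integrating first in that direction, we get
\begin{equation}\label{eq:omega}
\int\omega(z)\jb{(p(z)-s)/h}^{-2}dz\le Chr^{2n-2}\qquad\forall\,s\in\R.
\end{equation}

Consider the positive measure
\[
\mu(J)=\int b\,\|\1_J(P)\iota e_z\|^2dz=(2\pi h)^n\tr[\iota T(b)\iota^*\1_J(P)].
\]
Choose $\theta\in\CT((-t_0,t_0))$ with $\theta(0)=1$ such that $\check\theta(s)=\frac1{2\pi}\int e^{its}\theta(t)dt$ is nonnegative on $\R$ and positive on $[-1,1]$. By \eqref{eq:trace},
\begin{equation}\label{eq:smoothed}
\frac1h\int\check\theta\Big(\frac{\lambda-s}h\Big)d\mu(\lambda)=\frac1h\int\Gamma\Big(\frac{p(z)-s}h,z\Big)dz+\OO\big(h^\infty\jb s^{-2}\big),
\end{equation}
where $\Gamma(\tau,z)=\frac1{2\pi}\int e^{it\tau}\theta(t)H(t,z)\,dt$. This function satisfies
\[
|\Gamma(\tau,z)|\le C_N\,\omega(z)\jb\tau^{-N},\qquad\int\Gamma(\tau,z)\,d\tau=c(z)\psi(z).
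\]
The factor $\jb s^{-2}$ in \eqref{eq:smoothed} is justified because $P$ and $p$ are bounded, so that for large $|s|$ both integrals are $\OO(h^\infty\jb s^{-2})$.

Since $r\geq\sqrt h$, errors $\OO(h^\infty)$ are $\OO(hr^{2n-2})$. Thus \eqref{eq:omega} and \eqref{eq:smoothed} give $\mu([s-h,s+h])\le Chr^{2n-2}$ for all $s$. Now integrate \eqref{eq:smoothed} over $s\le E$. The left side becomes
\[
\mu((-\infty,E])+\OO\Big(\int\jb{(\lambda-E)/h}^{-2}d\mu(\lambda)\Big)=\mu((-\infty,E])+\OO(hr^{2n-2}).
\]
By \eqref{eq:omega}, the right side becomes $\int_{\{p\le E\}}c\psi\,dz+\OO(hr^{2n-2})$. Since $\|c\psi-b\|_{L^1}\le Chr^{2n-2}$, the proposition follows.
\end{proof}

\section{Global results}

\subsection{Trace norm estimates and smooth functions}

\begin{thm}\label{thm:smooth}
Let $\delta<1$ and $\rho_h\in\mathcal S_\delta(I)$ with $I\subset(-\infty,-2]$. Then
\[
\Big\|\rho_h(P)-\sum_\alpha\iota_\alpha\Op^L(s_\alpha)\varphi_\alpha\iota_\alpha^*\Big\|_{\rm tr}=\OO(h^\infty),
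\]
where
\[
s_\alpha(z)=\frac1{2\pi}\int_{|h\tau|\le t_0}\hat\rho_h(\tau)\,e^{i\Phi_\alpha(h\tau,z)/h}a_\alpha(h\tau,z,h)\,d\tau .
\]
Moreover, \eqref{eq:exp} holds for all $\sigma<\frac12$ and $b\in S^0_\sigma$.
\end{thm}

\begin{proof}
We have $|\hat\rho_h(\tau)|\le C_mh^{-\delta m}\jb\tau^{-m}$ for all $m$. As $\delta<1$, this gives
\begin{equation}\label{eq:hat}
\int|\tau|^k|\hat\rho_h|\,d\tau=\OO(h^{-\delta(k+2)}),\qquad\int_{|h\tau|>t_0}|\tau|^k|\hat\rho_h|\,d\tau=\OO(h^\infty).
\end{equation}
The function $\rho_h(s)/s$ is uniformly bounded, so $\rho_h(P)$ is $P$ times a uniformly bounded operator commuting with $P$. In particular, $\|\rho_h(P)\|_{\rm tr}=\OO(h^{-n})$.

The operator $P\iota_\alpha(1-\Op^L(\psi_\alpha))\varphi_\alpha\iota_\alpha^*$ is negligible. Hence, up to $\OO(h^\infty)$ in trace norm,
\[
\rho_h(P)=\sum_\alpha\frac1{2\pi}\int\hat\rho_h(\tau)\,e^{i\tau P}\iota_\alpha\Op^L(\psi_\alpha)\varphi_\alpha\iota_\alpha^*\,d\tau .
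\]
The first assertion now follows from \eqref{eq:hat} and Theorem \ref{thm:wkb} with $t=h\tau$.

For the second, take $\chi\in\CT(T^*X)$ supported in $\X$ and equal to $1$ near the set carrying the symbols of $P$. Then $\Op((1-\chi)b)P$ is negligible. Put $c_\alpha=\varphi_\alpha\chi b$. Since $\|(1-\tilde\varphi_\alpha)\Op^R(c_\alpha)\|=\OO(h^\infty)$, we obtain
\[
\tr[\Op(b)\rho_h(P)]=\sum_\alpha\frac1{2\pi}\int\hat\rho_h(\tau)\tr\big[\iota_\alpha\Op^R(c_\alpha)\iota_\alpha^*e^{i\tau P}\big]d\tau+\OO(h^\infty).
\]
Insert Proposition \ref{prop:exp} with an order $N''\geq N$, and use \eqref{eq:hat} and
\[
\frac1{2\pi}\int\hat\rho_h(\tau)(ih\tau)^ke^{i\tau p}d\tau=h^k\rho_h^{(k)}(p).
\]
This gives the sum in \eqref{eq:exp} over $j+k<N''$, with $L_{jk}b=\sum_\alpha L^\alpha_{jk}(\varphi_\alpha\chi b)$ and with remainder $\OO(h^{N''\vartheta-2})$. As $\chi=1$ on $p^{-1}(I)$, we may take $L_{00}=1$.

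The integrand with index $(j,k)$ is supported in $\supp b\cap p^{-1}(\supp\rho_h)$. The corresponding term is therefore $\OO(h^{j(1-2\sigma)+k(1-\delta)}W_h)$. Choosing $N''$ large finishes the proof.
\end{proof}

\begin{cor}\label{cor:schr}
Let $P(h)=-h^2\Delta+V$ satisfy {\rm(A)}, and let $\rho_h\in\mathcal S_\delta(I)$ with $\delta<1$ and $I\subset(-\infty,E_\infty)$. Then
\[
(2\pi h)^n\tr\rho_h(P(h))=\int\rho_h(p)\,dz+\OO\big(h^{2-2\delta}\vol p^{-1}(\supp\rho_h)\big)+\OO(h^\infty).
\]
\end{cor}

\begin{proof}
We apply \eqref{eq:exp} with $b=1$, $\sigma=0$ and $N=2$, and show that the terms with $j+k=1$ cancel. Their sum is $h\,\ell(\rho_h)$ for an $h$-independent linear functional $\ell$, so it suffices to consider $h$-independent functions $\rho$.

In a chart, the left symbol of $P(h)$ is $p+hp_1+h^2p_2$ with $p_1$ linear in $\xi$. The symbol of the resolvent at $\lambda$ begins with
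\[
r_0-hr_0(p_1r_0-i\partial_\xi p\cdot\partial_xr_0),\qquad r_0=(p-\lambda)^{-1},
\]
and its second term is odd in $\xi$. By the Helffer--Sj\"ostrand formula, the term of order $h$ in the symbol of $\rho(P(h))$ is odd as well. It integrates to zero, so $\ell(\rho)=0$.
\end{proof}

\subsection{The wave packet density of a spectral projection}\label{sec:packets}
From now on $E\le-2$, and all constants are independent of $E$ and $h$. For $z\in T^*U_\alpha$, let $e_{\alpha,z}$ be the image under $\iota_\alpha$ of the wave packet at the coordinates of $z$. Put $\Pi_+=\1_{(-\infty,E]}(P)$, $\Pi_-=1-\Pi_+$ and
\[
v_\pm(z)=\sum_\alpha\varphi_\alpha(x)\|\Pi_\pm e_{\alpha,z}\|^2 .
\]
Then $v_\pm\ge0$ and $v_++v_-=1$. By \eqref{eq:m},
\begin{equation}\label{eq:mass}
\int v_+\,dz=(2\pi h)^n\tr[m_h\Pi_+]=(1+\OO(h))\,(2\pi h)^n\NN(E).
\end{equation}

\begin{lem}\label{lem:packet}
Let $x\in\supp\varphi_\alpha$ and $x'\in\supp\varphi_{\alpha'}$, and put $\eta(z)=\sqrt h\,|dp(z)|+h$. For every $N$,
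\begin{align*}
\big|\big(m_h^{-1}(P-p(z))e_{\alpha,z},e_{\alpha',z'}\big)\big|&\le C_N\,\eta(z)\jb{d(z,z')/\sqrt h}^{-N}&&\text{if }z\in\X,\\
\|Pe_{\alpha,z}\|&\le C_Nh^N\jb{d(z,z_*)}^{-N}&&\text{if }z\notin\X.
\end{align*}
\end{lem}

\begin{proof}
A negligible operator contributes $\OO(h^\infty\jb{d(z',z_*)}^{-\infty})$ to the first expression and $\OO(h^\infty\jb{d(z,z_*)}^{-\infty})$ to the second. Modulo such contributions, $Pe_{\alpha,z}=\iota_\alpha\tilde\varphi_\alpha\Op^L(s)e_z$. Here $s$ is bounded in $\CT(\R^{2n})$ and equals $p+\OO_{C^\infty}(h)$ over $\supp\tilde\varphi_\alpha$, where it is supported in a compact subset of the interior of $\X$. Non-stationary phase gives the second estimate.

For the first, we compute
\begin{gather*}
\big((\Op^L(s)-p(z))e_z\big)(x+\sqrt hY)=h^{-n/4}e^{iY\xi/\sqrt h}f(Y),\\
f(Y)=(2\pi)^{-n}\int e^{iY\Xi}\big[s(x+\sqrt hY,\xi+\sqrt h\,\Xi)-p(z)\big]\hat g(\Xi)\,d\Xi .
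\end{gather*}
By Taylor's formula, the bracket and all its derivatives in $(Y,\Xi)$ are $\OO(\eta(z)\jb{(Y,\Xi)}^2)$. So $f/\eta(z)$ is bounded in $\mathcal S(\R^n)$.

The scalar product vanishes unless $x'$ is within $\OO(\sqrt h)$ of $\supp\tilde\varphi_\alpha$. In that case, let $\tilde z$ be the covector at $x'$ whose components in the chart $\alpha$ are $\xi$, and let $\tilde\xi$ be its components in the chart $\alpha'$. We evaluate the scalar product in the chart $\alpha'$, at the points $x'+\sqrt hY'$. Since $\xi$ is bounded, the nonlinear part of the transition map contributes a phase whose derivatives in $Y'$ are bounded. The scalar product therefore has the form
\[
\int e^{iY'(\tilde\xi-\xi')/\sqrt h}f_1(Y')\,dY'.
\]
Here $\supp f_1\subset\supp g$, and all derivatives of $f_1$ are $\OO(\eta(z)\jb{|x-x'|/\sqrt h}^{-N})$, with $|x-x'|$ measured in the chart $\alpha$. To conclude, integrate by parts and use
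\[
d(z,z')\le d(z,\tilde z)+d(\tilde z,z')\le C(|x-x'|+|\tilde\xi-\xi'|).\qedhere
\]
\end{proof}

We treat the two signs together, writing
\[
(v,q)=(v_+,\,p-E)\qquad\text{or}\qquad(v,q)=(v_-,\,E-p).
\]
The next lemma says that $v$ decays on the scale $\sqrt h$ away from a set of the form $\{q\le K_1h\}$, no matter how small $q$ is outside that set.

\begin{lem}\label{lem:decay}
There are constants $K_1\geq1$ and $C$ with the following property. Let $\Omega=\{q\le K_1h\}$ and $D(z)=d(z,\Omega)$. If $\Omega\ne\emptyset$, then
\[
v(z)\le C\jb{D(z)/\sqrt h}^{-4n-2}\qquad\forall\,z\in T^*X .
\]
If $\Omega=\emptyset$, which is possible only for the sign $+$, then $\NN(E)=0$.
\end{lem}

\begin{proof}
Put $u=v^{1/2}$. By \eqref{eq:m}, the vector $f=(P-p(z))e_{\alpha,z}$ satisfies
\[
f=(2\pi h)^{-n}\sum_{\alpha'}\int\varphi_{\alpha'}(x')\,(m_h^{-1}f,e_{\alpha',z'})\,e_{\alpha',z'}\,dz' .
\]
If $q(z)>0$, the spectral theorem gives $\|\Pi_\pm f\|\ge q(z)\|\Pi_\pm e_{\alpha,z}\|$. By the Cauchy--Schwarz inequality, $\sum_{\alpha'}\varphi_{\alpha'}(x')\|\Pi_\pm e_{\alpha',z'}\|\le u(z')$. Hence Lemma \ref{lem:packet} yields, for $z\in\X$,
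\begin{equation}\label{eq:sub}
q(z)\,u(z)\le C\eta(z)\,h^{-n}\int\jb{d(z,z')/\sqrt h}^{-4n-2}u(z')\,dz' .
\end{equation}
Let $w\geq1$ be any function with $w(z)\le2^{2n+1}\jb{d(z,z')/\sqrt h}^{2n+1}w(z')$ for all $z,z'$. By \eqref{eq:sub} and \eqref{eq:int}, there is $K_0\ge1$, independent of $w$, such that
\begin{equation}\label{eq:half}
w(z)u(z)\le\tfrac12\sup(wu)\qquad\text{whenever }z\in\X\text{ and }q(z)\ge K_0\eta(z).
\end{equation}

Set $K_1=K_0+\Lambda K_0^2$. If $q(z)<K_0\eta(z)$, follow a geodesic from $z$ in the direction of $-\nabla q$ (in any direction if $\nabla q(z)=0$) for the length $K_0\sqrt h$. At its endpoint,
\[
q\le q(z)-K_0\sqrt h\,|dp(z)|+\Lambda K_0^2h\le K_1h .
\]
So in this case $\Omega\ne\emptyset$ and $D(z)\le K_0\sqrt h$.

Suppose that $\Omega\ne\emptyset$, and take $w=\jb{D/\sqrt h}^{2n+1}$. We check that $wu\le C$ outside $\X$. For the sign $-$, we have $q=E<0$ there, so $D=0$. For the sign $+$, we have $\Omega\subset\X$ and $\|\Pi_+e_{\alpha,z}\|\le\|Pe_{\alpha,z}\|$, so the second estimate of Lemma \ref{lem:packet} applies. In particular, $\sup(wu)<\infty$.

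By the preceding paragraph and $u\le1$, we also have $wu\le C$ wherever $q<K_0\eta$. Thus \eqref{eq:half} gives $\sup(wu)\le\max(C,\frac12\sup(wu))$, which proves the first claim.

If $\Omega=\emptyset$, then \eqref{eq:half} with $w=1$ holds on all of $\X$, so $\sup u=\OO(h^\infty)$. Together with the decay outside $\X$, this gives $\int v_+\,dz=\OO(h^\infty)$. By \eqref{eq:mass}, the integer $\NN(E)$ vanishes.
\end{proof}

\subsection{Counting eigenvalues}\label{sec:count}

\begin{thm}\label{thm:weyl}
There is $C>0$ such that $\V(E-Ch)\le(2\pi h)^n\NN(E)\le\V(E+Ch)$ for all $E\le-2$ and all small $h$.
\end{thm}

\begin{proof}
If $\Omega=\emptyset$ for the sign $+$, then $\NN(E)=\V(E)=0$ and we are done. So assume that $\Omega\ne\emptyset$ for both signs. We will show that there is a constant $K$ such that, for both signs,
\begin{equation}\label{eq:goal}
\int\big(v-\1_{\{q\le0\}}\big)dz\le\vol\{0<q\le3Kh\}.
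\end{equation}
The integrand is integrable, since outside $\X$ it equals $\pm v_+$. We first fix a small $\eps\le(100\Lambda)^{-1}$, then a large $K\geq 2K_1$, and then let $h$ be small. In Steps 0--3, the constants $c,C,C_j$ may depend on $\eps$ but \emph{not on $K$}.

\smallskip
\noindent\textbf{Step 0.} We cover the part of the energy surface where the gradient is not too small. The function $r(z)=\eps|dp(z)|$ has Lipschitz constant at most $1/100$. Let
\[
\Sigma=\{z:q(z)=0,\ r(z)\ge\sqrt{Kh}\}.
\]
Choose a maximal family of points $z_1,z_2,\ldots\in\Sigma$ such that the balls $B(z_\nu,r_\nu)$, $r_\nu=r(z_\nu)$, are pairwise disjoint. This family is finite, and possibly empty. For small $\eps$, the balls $B(z_\nu,5r_\nu)$ are normal coordinate balls contained in $\X$.

By maximality and the Lipschitz bound, each ball $B(y,r(y))$ with $y\in\Sigma$ lies in some $B(z_\nu,4r_\nu)$. If two of the balls $B(z_\nu,5r_\nu)$ meet, their radii differ by a factor of at most $2$. By comparing volumes, each of them meets only boundedly many others.

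Let $\chi_\nu=\chi(d(\cdot,z_\nu)/r_\nu)$, where $\chi\in\CT((-5,5),[0,1])$ equals $1$ on $[-4,4]$. Put
\[
\zeta_\nu=\chi_\nu\prod_{\nu'<\nu}(1-\chi_{\nu'}),\qquad\zeta=\sum_\nu\zeta_\nu=1-\prod_\nu(1-\chi_\nu).
\]
Then $\zeta_\nu\ge0$, $0\le\zeta\le1$, and the derivatives of $\zeta_\nu$ of order $m$ are $\OO(r_\nu^{-m})$. Moreover,
\begin{equation}\label{eq:zeta}
\zeta=1\quad\text{on }B(y,r(y))\text{ for every }y\in\Sigma .
\end{equation}

\smallskip
\noindent\textbf{Step 1.} We claim that for large $K$
\begin{equation}\label{eq:step1}
\Big|\int\zeta\,(v-\1_{\{q\le0\}})\,dz\Big|\le\int_{\{0<q\le Kh\}}\zeta\,dz .
\end{equation}
For small $\eps$, each nonzero function $\varphi_\alpha\zeta_\nu$ satisfies the hypotheses of Proposition \ref{prop:cell} in the chart $\alpha$. The centre is $z_\nu$, and the radius is a fixed multiple of $r_\nu$ accounting for the distortion of the chart. The set $\{q=0\}\cap\supp\zeta$ has measure zero and $v_-=1-v_+$. So for both signs, the left side of \eqref{eq:step1} is at most $C\sum_\nu hr_\nu^{2n-2}$.

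To bound the right side from below, take normal coordinates $(y_1,y')$ at $z_\nu$, with the first axis along $\nabla q(z_\nu)$. On $B(z_\nu,r_\nu)$ we have $\frac{r_\nu}{2\eps}\le\partial_{y_1}q\le\frac{2r_\nu}{\eps}$. For $|y'|\le r_\nu/2$ we have
\[
\pm q(\pm r_\nu/2,y')\ge\frac{r_\nu^2}{2\eps}-\Lambda r_\nu^2\ge r_\nu^2\ge Kh .
\]
For each such $y'$, the condition $0<q\le Kh$ therefore holds on a $y_1$-interval of length at least $\eps Kh/(2r_\nu)$. The balls $B(z_\nu,r_\nu)$ are disjoint, and $\zeta=1$ on them. So the right side of \eqref{eq:step1} is at least $cK\sum_\nu hr_\nu^{2n-2}$, which proves the claim.

\smallskip
\noindent\textbf{Step 2.} Let $z$ satisfy $q(z)>Kh$ and $\zeta(z)<1$, and write $D=D(z)$. We claim that
\begin{equation}\label{eq:step2}
D\ge c\sqrt{Kh},\qquad|dp|\le C_1D\quad\text{on }B(z,2D).
\end{equation}
Let $y\in\Omega$ be a point nearest to $z$, so that $q(y)=K_1h$. Put $R=\max(D,\sqrt{Kh})$.

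Suppose that $r(y)>4R$. Follow the geodesic from $y$ in the direction of $-\nabla q$ for the length $\sqrt{Kh}$. At its endpoint,
\[
q\le K_1h-4Kh/\eps+\Lambda Kh<0 .
\]
So there is a point $y'$ with $q(y')=0$ and $d(y,y')\le R$, and it satisfies $r(y')>3R$. Then $y'\in\Sigma$ and $d(z,y')\le2R<r(y')$. By \eqref{eq:zeta} we get $\zeta(z)=1$, a contradiction.

Hence $|dp(y)|\le4R/\eps$, and Taylor's formula gives
\[
Kh/2\le q(z)-q(y)\le(4/\eps+\Lambda)RD .
\]
Whichever value $R$ takes, this implies $D\ge c\sqrt{Kh}$. Therefore $R\le CD$, and the bound on $|dp|$ follows from the Hessian bound.

\smallskip
\noindent\textbf{Step 3.} Let $S=\{Kh<q\le3Kh\}$, which is contained in $\X$. We claim that for large $K$
\begin{equation}\label{eq:step3}
\int_{\{q>Kh\}}(1-\zeta)\,v\,dz\le\vol S .
\end{equation}
By \eqref{eq:step2} and Lemma \ref{lem:decay}, we have $(1-\zeta)v\le CK^{-2n-1}\le\frac12$ on $S$.

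Next let $q(z)>3Kh$ and $\zeta(z)<1$. A minimizing geodesic from $z$ to $\Omega$ contains a point $y''$ with $q(y'')=2Kh$. For large $K$, \eqref{eq:step2} shows that the ball about $y''$ of radius $h/(C_1D)$ lies in $B(z,2D)$, and that $|q-2Kh|\le h$ on it. So
\[
\vol\big(S\cap B(z,2D)\big)\ge c\,(h/D)^{2n}.
\]
Combining this with Lemma \ref{lem:decay} and \eqref{eq:step2}, we find
\begin{align*}
v(z)\le C\Big(\frac{\sqrt h}D\Big)^{4n+2}&\le Ch^{-n}\Big(\frac{\sqrt h}D\Big)^{2n+2}\vol\big(S\cap B(z,2D)\big)\\
&\le CK^{-1/2}h^{-n}\int_S\jb{d(z,y)/\sqrt h}^{-2n-1}dy .
\end{align*}
By \eqref{eq:int}, the integral of $v$ over all these points $z$ is at most $CK^{-1/2}\vol S\le\frac12\vol S$. This proves \eqref{eq:step3}.

\smallskip
\noindent\textbf{Step 4.} Since $0\le v\le1$,
\[
\int(1-\zeta)(v-\1_{\{q\le0\}})\,dz\le\int_{\{0<q\le Kh\}}(1-\zeta)\,dz+\int_{\{q>Kh\}}(1-\zeta)v\,dz .
\]
Together with \eqref{eq:step1} and \eqref{eq:step3}, this proves \eqref{eq:goal}. For the sign $-$, the integrand in \eqref{eq:goal} is $\1_{\{p<E\}}-v_+$. The two cases of \eqref{eq:goal} thus give
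\begin{equation}\label{eq:almost}
\V(E-4Kh)\le\int v_+\,dz\le\V(E+3Kh).
\end{equation}

It remains to absorb the factor $1+\OO(h)$ in \eqref{eq:mass}. Let $\tau>0$ and $s+\tau\le-1$. The Lipschitz function $f=\min(1,(s+\tau-p)_+/\tau)$ is supported in $\X$. The $L^1$ Poincar\'e inequality in each cotangent fibre gives
\[
\V(s)\le\int f\,dz\le C\int|\partial_\xi f|\,dz\le\frac C\tau\big(\V(s+\tau)-\V(s)\big).
\]
Hence $\V(s+\tau)\ge(1+c\tau)\V(s)$. With $\tau$ a sufficiently large multiple of $h$, the theorem follows from \eqref{eq:mass} and \eqref{eq:almost}.
\end{proof}

\subsection{Arbitrary functions}
Undoing the normalization in Theorem \ref{thm:weyl} gives Result \ref{res:2}. We return to the original operator.

\begin{cor}\label{cor:borel}
Under {\rm(A)}, the estimates \eqref{eq:ev} and \eqref{eq:borel} hold.
\end{cor}

\begin{proof}
We use Result \ref{res:2} up to an energy slightly larger than $E_*$. For real $t>0$, put $\lambda(t)=E_{\lceil t\rceil}(h)$ and $\lambda^{\rm cl}(t)=p^*((2\pi h)^nt)$. Each is set equal to $+\infty$ if it does not exist below that larger energy. In this range,
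\[
\lambda(t)\le E\iff t\le\NN(E),\qquad\lambda^{\rm cl}(t)\le E\iff(2\pi h)^nt\le\V(E).
\]
By \eqref{eq:weyl}, if one of the numbers $\lambda(t),\lambda^{\rm cl}(t)$ is at most $E$, then the other is at most $E+Ch$. So
\[
|\lambda(t)-\lambda^{\rm cl}(t)|\le Ch\qquad\text{whenever }\min(\lambda(t),\lambda^{\rm cl}(t))\le E_* .
\]
Taking $t=j$ gives \eqref{eq:ev}.

The same equivalences show that, below the larger energy, $\lambda$ and $\lambda^{\rm cl}$ push Lebesgue measure on $(0,\infty)$ forward to the eigenvalue counting measure and to $(2\pi h)^{-n}p_*(dz)$, respectively. Setting $f(+\infty)=0$, we obtain
\[
\Big|\tr f(P(h))-(2\pi h)^{-n}\int f(p)\,dz\Big|\le\int_0^\infty|f(\lambda(t))-f(\lambda^{\rm cl}(t))|\,dt\le(2\pi h)^{-n}\int(\osc_{2Ch}f)(p)\,dz .
\]
The last integrand is measurable because $\osc_{2Ch}f$ is lower semicontinuous. Renaming the constant gives \eqref{eq:borel}.
\end{proof}

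\end{document}
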